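\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[sc]{titlesec}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\n}{\overline}
\newcommand{\gset}{\widehat{\mathbf{Set}}}
\newcommand{\idset}{\ddot{\mathbf{Set}}}
\newcommand{\ISAT}{\ddot{\mathrm{SAT}}}
\newcommand{\SCC}{\mathrm{SCC}}

\title{Counting satisfiable 2-SAT formulae\\ by inclusion-exclusion on their solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Dovgal, de Panafieu and Ravelomanana for the number of satisfiable 2-SAT formulae with $n$ variables and $m$ clauses. We apply inclusion-exclusion to the solutions of a formula, and sort the sets of solutions by the literals they have in common. One involution and one induction then lead to three recurrences, which together form the theorem. The proof uses neither implication digraphs nor strongly connected components. The classical enumeration of strongly connected digraphs, an input of the original proof, becomes a by-product.
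\end{abstract}

\tableofcontents

\section{Introduction}

A 2-CNF, or 2-SAT formula, is a conjunction of clauses with two literals each, such as $(x\lor\n y)\land(y\lor z)$. It is \emph{satisfiable} when some choice of truth values makes all its clauses true. Dovgal, de Panafieu and Ravelomanana~\cite{DPR} found an exact expression for the number of satisfiable 2-CNFs with given numbers of variables and clauses. The contribution of this paper is an elementary and self-contained proof of their theorem.

\subsection{Exact enumeration}

\paragraph{Digraphs.}
Strongly connected digraphs were counted around 1970 by Liskovets, Wright~\cite{Wright} and Robinson~\cite{Robinson}. Robinson's method is an inclusion-exclusion on the source components of a digraph.

\paragraph{2-SAT.}
A 2-CNF can be encoded by its implication digraph, whose strongly connected components decide satisfiability~\cite{APT}. The proof in~\cite{DPR} carries Robinson's method over to these digraphs. It describes their ordinary and contradictory components, builds an implication product, and marks source-like and isolated components by two auxiliary variables. It then solves the resulting equation and substitutes the generating function of strongly connected digraphs. Dovgal and Nurligareev~\cite{DN} follow this derivation in their study of dense formulae. Ravelomanana~\cite[Section~5.1.1]{Rav}, in determining the satisfiability probability inside the critical window, derives a weighted version by a signed selection of strongly connected components.

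\subsection{Discussion of the strategy}

Inclusion-exclusion on the satisfying assignments is the most naive way to detect satisfiability. It is considered in~\cite[Section~1.3]{DPR} and set aside because it has too many terms. We show that these terms can be grouped. When clauses have two literals, the literals common to a set of solutions satisfy every clause they touch, so those clauses can be counted separately. The terms that remain have no common literal, and they cancel unless the solutions of the formula come in complementary pairs.

Several ingredients are classical. A partial assignment satisfying every clause it touches is an \emph{autarky}~\cite{MS}, and this idea already drives the 2-SAT algorithm of Even, Itai and Shamir~\cite{EIS}. For a satisfiable formula, the weight $b$ defined below is, up to sign, a M\"obius number of the poset of autarkies, written as in Rota's crosscut theorem~\cite{Rota}. Our involution proves an instance of Weisner's theorem~\cite{Weisner}. Identity~\eqref{eq:all} is a form of the Euler formula for median graphs~\cite{SC,Skr}. The square root arises as in the enumeration of bipartite graphs~\cite{Wilf}. None of these results is assumed below, and we have not found this derivation in the literature.

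\subsection{Our results}

Put $q=1+w$ and $G(z)=\sum_{n\ge0}q^{\binom n2}z^n/n!$. Let $\odot$ be the exponential Hadamard product in $z$ (see Section~\ref{sec:gf}). We prove that the number of satisfiable 2-CNFs with $n$ variables and $m$ clauses is
\[
  2^n n!\,[z^nw^m]\;
  \bigg(\sum_{k\ge0}q^{2k(n-1)-\binom k2}\frac{z^k}{k!}\bigg)
  \sqrt{G(z)\odot\frac1{G(z)}}\,.
\]
Theorem~\ref{th:main} contains both forms of this result, namely Theorems~4.6 and~4.7 of~\cite{DPR}. Corollary~\ref{cor:scc} gives the equivalent quotient displayed in the introduction of~\cite{DPR}. That paper also counts implication digraphs with prescribed components, a separate question that we do not treat.

\subsection*{Outline of the paper}

Section~\ref{sec:cnf} defines the weight $b$ and establishes its properties. Section~\ref{sec:gf} fixes the notation for generating functions, and Section~\ref{sec:count} proves the theorem. Section~\ref{sec:num} compares the first values with the published tables.

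\section{Conjunctive Normal Forms and their solutions}\label{sec:cnf}

\subsection{Definitions and notation}

Let $V$ be a finite set of Boolean variables. A \emph{clause} is a set of two literals on distinct variables. A \emph{formula} $F$ on $V$ is a set of clauses, and $|F|$ is their number. A variable need not occur in any clause.

A \emph{partial assignment} is a set $T$ of literals containing at most one of $x,\n x$ for each $x\in V$. We think of its elements as true, and write $\n T$ for the set of their negations. A \emph{solution} of $F$ is a partial assignment that involves every variable and meets every clause. In particular, the only formula on $V=\emptyset$ has one solution, the empty set.

The \emph{components} of $F$ are those of the graph on $V$ in which two variables are adjacent when they share a clause. Their number is $c(F)$.

\begin{definition}
An \emph{autarky} of $F$ is a partial assignment $T$, possibly empty, such that every clause involving a variable of $T$ contains a literal of $T$. We write $F-T$ for the formula obtained by deleting the variables of $T$ and all clauses involving them.
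\end{definition}

The deleted clauses are all satisfied by $T$. Hence, for an autarky $T$,
\begin{equation}\label{eq:extend}
  T\cup\sigma\text{ is a solution of }F
  \iff \sigma\text{ is a solution of }F-T,
\end{equation}
where $\sigma$ is any assignment of the remaining variables.

\begin{definition}
A \emph{bundle} of $F$ is a non-empty set $X$ of solutions. Its \emph{sign} is $(-1)^{|X|-1}$, and $\bigcap X$ is the set of literals common to all its members. The \emph{weight} of $F$ is the total sign of the bundles with no common literal:
\[
  b(F)=\sum_{X:\ \bigcap X=\emptyset}(-1)^{|X|-1}.
\]
\end{definition}

For example, $b(F)=0$ if $F$ is unsatisfiable, and $b(F)=1$ if $V=\emptyset$. The formula $(\n x\lor y)\land(x\lor\n y)$ has two complementary solutions, so its weight is $-1$.

We will use the binomial theorem in the following form.
\begin{equation}\label{eq:binomial}
  \text{The non-empty subsets of a non-empty finite set have total sign }1.
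\end{equation}

\subsection{Structural properties of bundles}

\begin{lemma}\label{lem:bundle}
For every bundle $X$, the set $\bigcap X$ is an autarky. For every autarky $T$, the bundles with $\bigcap X=T$ have total sign $b(F-T)$.
\end{lemma}

\begin{proof}
Suppose that a clause $\{\ell,\ell'\}$ has $\n\ell\in\bigcap X$. Every member of $X$ meets this clause, so $\ell'\in\bigcap X$. This proves the first claim. By~\eqref{eq:extend}, removing $T$ from each member of $X$ is a sign-preserving bijection from the bundles of $F$ with $\bigcap X=T$ to the bundles of $F-T$ with no common literal.
\end{proof}

\begin{proposition}\label{prop:sums}
Let $T$ range over the autarkies of $F$. Then
\begin{equation}\label{eq:all}
  \sum_{T}b(F-T)=
  \begin{cases}1&\text{if $F$ is satisfiable,}\\0&\text{otherwise.}\end{cases}
\end{equation}
If $V\neq\emptyset$ and $\tau$ is a solution of $F$, then
\begin{equation}\label{eq:opposite}
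  \sum_{T\subseteq\n\tau}b(F-T)=0.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bundle}, the first sum is the total sign of all bundles, so~\eqref{eq:binomial} applies. The second sum is the total sign of the bundles $X$ with $\tau\cap\bigcap X=\emptyset$. The bundle $\{\tau\}$ is not one of them, since $\tau\ne\emptyset$. Adding $\tau$ to $X$ when it is absent, and removing it when it is present, preserves $\tau\cap\bigcap X$. This is a sign-reversing involution on those bundles.
\end{proof}

Identity~\eqref{eq:opposite} forces the weight of most formulae to vanish.

\begin{proposition}\label{prop:rigid}
If $b(F)\ne0$, then the negation of every solution is a solution, and $F$ has exactly $2^{c(F)}$ solutions.
\end{proposition}

\begin{proof}
We prove the first claim by induction on $|V|$, the case $V=\emptyset$ being clear. Let $\tau$ be a solution. The term $T=\emptyset$ of~\eqref{eq:opposite} is $b(F)\neq0$, so some non-empty autarky $T\subseteq\n\tau$ has $b(F-T)\ne0$. The restriction $\sigma$ of $\tau$ to the remaining variables is a solution of $F-T$. By induction, so is $\n\sigma$. By~\eqref{eq:extend}, $\n\tau=T\cup\n\sigma$ is a solution of $F$.

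It follows that every solution makes exactly one literal of each clause true. Thus the value of one variable determines the values in its whole component, and negating a solution on any set of components gives a solution. At least one solution exists because $b(F)\ne0$, so there are $2^{c(F)}$.
\end{proof}

\begin{lemma}\label{lem:product}
If $F$ is the union of formulae $F_1$ and $F_2$ on disjoint sets of variables, then $b(F)=b(F_1)\,b(F_2)$.
\end{lemma}

\begin{proof}
Call a set $L$ of literals \emph{extendable} if some solution contains it. The sum $\sum_{L\subseteq T}(-1)^{|L|}$ is $1$ if $T=\emptyset$ and $0$ otherwise. Exchanging two sums, and applying~\eqref{eq:binomial} to the set of solutions containing $L$, we get
\[
  b(F)=\sum_X(-1)^{|X|-1}\sum_{L\subseteq\bigcap X}(-1)^{|L|}
      =\sum_{L\text{ extendable}}(-1)^{|L|}.
\]
The extendable sets of $F$ are the unions of one of $F_1$ and one of $F_2$, so the last sum factors.
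\end{proof}

\section{Generating functions}\label{sec:gf}

All series are formal power series in $z$ over $\mathbb Q(w)$, and square roots have constant term $1$. With $q=1+w$, we use the following notation from~\cite{DPR}:
\[
  G(z)=\sum_{n\ge0}q^{\binom n2}\frac{z^n}{n!},\qquad
  \gset(z)=\sum_{n\ge0}q^{-\binom n2}\frac{z^n}{n!},\qquad
  \idset(z)=\sum_{n\ge0}q^{-n(n-1)}\frac{z^n}{2^nn!}.
\]
The exponential Hadamard product is
\[
  \sum_{n\ge0}u_n\frac{z^n}{n!}\odot\sum_{n\ge0}v_n\frac{z^n}{n!}
  =\sum_{n\ge0}u_nv_n\frac{z^n}{n!}.
\]
The operations $\odot\,G$ and $\odot\,\gset$ are inverse to each other.

\begin{definition}
Let $F$ range over the formulae on $n$ given variables, and let $\mathbf 1$ be the assignment making all variables true. We set
\[
  S_n=\sum_{F\text{ satisfiable}}w^{|F|},\qquad
  B_n=\sum_{F}b(F)\,w^{|F|},\qquad
  P_n=\sum_{F\text{ solved by }\mathbf 1}b(F)\,w^{|F|}.
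\]
The corresponding series are
\[
  \ISAT(z)=\sum_{n\ge0}\frac{S_n}{q^{n(n-1)}}\frac{z^n}{2^nn!},\qquad
  B(z)=\sum_{n\ge0}B_n\frac{z^n}{n!},\qquad
  P(z)=\sum_{n\ge0}P_n\frac{z^n}{n!}.
\]
\end{definition}

The first of these is called the Implication generating function of satisfiable 2-CNFs in~\cite{DPR}. Note that $S_0=B_0=P_0=1$.

\section{Counting satisfiable 2-CNFs}\label{sec:count}

\subsection{The three recurrences}

Each of the following identities comes from summing a result of Section~\ref{sec:cnf} over formulae.

\begin{proposition}\label{prop:rec}
We have
\begin{align}
  \sum_{k+j=n}\binom nk2^k\,q^{3\binom k2+2kj}\,B_j&=S_n &&(n\ge0),\label{eq:S}\\
  \sum_{k+j=n}\binom nk q^{2\binom k2+kj}\,P_j&=0 &&(n\ge1),\label{eq:P}\\
  \sum_{k+j=n}\binom nk B_kB_j&=2^nP_n &&(n\ge0).\label{eq:B}
\end{align}
\end{proposition}

\begin{proof}
For~\eqref{eq:S}, multiply~\eqref{eq:all} by $w^{|F|}$ and sum over all $F$. There are $\binom nk2^k$ partial assignments $T$ of size $k$. A formula having $T$ as an autarky consists of an arbitrary formula $F-T$ on the other $j$ variables, together with an arbitrary set of clauses that meet $T$. There are three such clauses on each pair of variables of $T$, and two on each pair with exactly one variable in $T$. Each of them is absent or present, and so contributes a factor $q$.

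For~\eqref{eq:P}, multiply~\eqref{eq:opposite} with $\tau=\mathbf 1$ by $w^{|F|}$ and sum over the formulae solved by $\mathbf 1$. Now $T$ consists of $k$ negative literals, chosen in $\binom nk$ ways, and $F-T$ is any formula on the other $j$ variables solved by $\mathbf 1$. The remaining clauses must meet both $T$ and $\mathbf 1$. There are two such clauses on each pair of variables of $T$, and one on each pair with exactly one variable in $T$.

For~\eqref{eq:B}, observe that a formula splits in $2^{c(F)}$ ways into an ordered pair of formulae on disjoint sets of variables. By Lemma~\ref{lem:product}, the left side is $\sum_F2^{c(F)}b(F)\,w^{|F|}$. By Proposition~\ref{prop:rigid}, this is the sum of $b(F)\,w^{|F|}$ over the pairs $(F,\tau)$ where $\tau$ is a solution of $F$. Exchanging the two literals of a variable preserves $b(F)$ and $|F|$, so each of the $2^n$ assignments $\tau$ contributes $P_n$.
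\end{proof}

\subsection{The generating function of satisfiable 2-CNFs}

\begin{theorem}[{\cite[Theorems 4.6 and 4.7]{DPR}}]\label{th:main}
Let $A(z)=\sqrt{G(z)\odot\frac1{G(z)}}$. Then
\[
  \ISAT(z)=G(z)\,\Big(A(z)\odot\idset(2z)\Big),
\]
and the number of satisfiable 2-CNFs with $n$ variables and $m$ clauses is
\[
  2^nn!\,[z^nw^m]\;\gset\big((1+w)^{2(n-1)}z\big)\,A(z).
\]
\end{theorem}

\begin{proof}
For $k+j=n$ we have $\binom n2=\binom k2+kj+\binom j2$. The exponent in~\eqref{eq:P} is therefore $\binom n2+\binom k2-\binom j2$. After division by $q^{\binom n2}n!$, that recurrence reads
\begin{equation}\label{eq:inverse}
  G(z)\,\big(P(z)\odot\gset(z)\big)=1,
  \qquad\text{that is,}\qquad P(z)=G(z)\odot\frac1{G(z)}.
\end{equation}
Identity~\eqref{eq:B} says that $B(z)^2=P(2z)$. Since $B_0=1$, we get $B(z)=A(2z)$. Writing $A(z)=\sum_jA_jz^j/j!$ and substituting $B_j=2^jA_j$ in~\eqref{eq:S} gives
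\[
  \frac{S_n}{2^nn!}=\sum_{k+j=n}\frac{q^{3\binom k2+2kj}}{k!}\,\frac{A_j}{j!}.
\]
The exponent equals $n(n-1)+\binom k2-j(j-1)$, which gives the first formula. It also equals $2k(n-1)-\binom k2$, which gives the second.
\end{proof}

\subsection{Strongly connected digraphs}

The proof of the theorem is complete. To recover its quotient form, we identify $P$ with a series of digraphs. Let $\SCC(z)$ be the exponential generating function of non-empty strongly connected labeled digraphs without loops or repeated arcs, with $w$ marking arcs.

\begin{corollary}\label{cor:scc}
We have $e^{-\SCC(z)}=P(z)=G(z)\odot\frac1{G(z)}$, and
\[
  \ISAT(z)=\frac{e^{-\SCC(2z)/2}\odot\idset(z)}{e^{-\SCC(z)}\odot\gset(z)}.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:product} and the exponential formula for labeled structures~\cite[Chapter~II]{FS}, $\log P(z)$ is the part of $P(z)$ contributed by connected formulae. By Proposition~\ref{prop:rigid}, a connected formula solved by $\mathbf 1$ has weight $0$ unless its solutions are exactly $\mathbf 1$ and $\n{\mathbf 1}$. In that case its weight is $-1$.

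A formula is solved by both $\mathbf 1$ and $\n{\mathbf 1}$ exactly when all its clauses have the form $\n x\lor y$. Read each clause as an arc $x\to y$. Solutions then correspond to sets of vertices that no arc leaves, so there are exactly two if and only if the digraph is strongly connected. Hence $\log P(z)=-\SCC(z)$.

By~\eqref{eq:inverse}, the denominator of the quotient is $1/G(z)$. Its numerator is $A(2z)\odot\idset(z)=A(z)\odot\idset(2z)$, and Theorem~\ref{th:main} concludes the proof.
\end{proof}

The first assertion of the corollary is the classical enumeration of strongly connected digraphs~\cite{Robinson}.

\section{Numerical results}\label{sec:num}

The recurrences of Proposition~\ref{prop:rec} determine $P_n$, then $B_n$, then $S_n$. At $w=1$ they give the following values.
\begin{center}
\begin{tabular}{crrrrr}
\toprule
$n$   & $1$  & $2$  & $3$    & $4$       & $5$\\
\midrule
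$P_n$ & $-1$ & $0$  & $-16$  & $-1536$   & $-557056$\\
$B_n$ & $-1$ & $-1$ & $-67$  & $-12559$  & $-8976361$\\
$S_n$ & $1$  & $15$ & $2397$ & $3049713$ & $28694311447$\\
\bottomrule
\end{tabular}
\end{center}
Keeping the variable $w$, we find $B_1=-1$, $B_2=1-2w^2$ and $B_3=-1+6w^2-8w^3-36w^4-24w^5-4w^6$. Therefore
\begin{align*}
  S_3&=B_3+6q^4B_2+12q^7B_1+8q^9\\
     &=1+12w+66w^2+220w^3+486w^4+684w^5+572w^6+276w^7+72w^8+8w^9.
\end{align*}
The values of $S_n$ agree with Tables~1 and~2 of~\cite{DPR}.

\section{Conclusion}

Each part of the formula has a direct meaning in terms of solutions. The factor $G$ accounts for the literals common to a bundle. The series $G\odot\frac1G$ comes from adding or removing one fixed solution. The square root appears because a formula of non-zero weight has as many solutions as it has splittings into two independent parts. The grouping rests on Lemma~\ref{lem:bundle}, which is specific to clauses of length two: with three literals, a clause containing a false literal can be satisfied in different ways by different members of a bundle.

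\end{document}
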